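\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem*{thmm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem*{mydef}{Definition}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathscr{G}}
\newcommand{\ve}{\varepsilon}
\title{Translated Cygan--Kor\'anyi Balls and the Gauss Circle Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q\geq3$, and let $\E_q(x;g)$ be the error term in counting lattice points in the Cygan--Kor\'anyi ball of radius $x$ and centre $g$ in the $q$-th Heisenberg group. For $g=0$, Gath proved the bound $x^{2q-2/3}$ and conjectured $x^{2q-1+\ve}$. We prove three results.

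First, every exponent for translated discs in the plane transfers to $\E_q(x;g)$ without loss, uniformly in $g$. Conversely, every uniform exponent for $\E_q$ transfers to the Gauss circle problem. The conjectured bound holds unconditionally at all centres satisfying a mild Diophantine condition.

Second, for almost every centre the exact exponent is $q+1$, and no centre has a smaller one.

Third, at the origin $\E_q(x;0)=\Omega_-\big(x^{2q-1}(\log x)^{1/4}(\log\log x)^{\frac34(2^{1/3}-1)}\big)$. This answers a question of Gath.
\end{abstract}

\tableofcontents

\section{Introduction, notation and statement of results}

\subsection{Lattice points in discs}
Let $D_r\subset\R^2$ be the closed disc of radius $r$ about the origin, and put $\E^{\mathbb E}(r;y)=|\Z^2\cap(y+D_r)|-\pi r^2$. The circle problem has a centred and a uniform exponent:
\[
\varkappa=\sup\{\alpha:\E^{\mathbb E}(r;0)\ll r^{2-\alpha}\},\qquad
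\varkappa^*=\sup\{\alpha:\sup_y|\E^{\mathbb E}(r;y)|\ll r^{2-\alpha}\}.
\]
One has $\varkappa^*\leq\varkappa\leq\frac32$, and equality is expected throughout. Huxley's theorem \cite{Hux} allows any position of the domain, and gives
\begin{equation}\label{huxley}
\sup_y|\E^{\mathbb E}(r;y)|\ll r^{131/208+\ve}.
\end{equation}
The sharper bounds of Li and Yang \cite{LY} and of Cen, Gao, Zhang and Zhang \cite{CGZZ} are stated for the centred circle.

In the other direction, write
\[
\mathcal L(x)=(\log x)^{1/4}(\log\log x)^{\frac34(2^{1/3}-1)}.
\]
Improving on Soundararajan \cite{Sou}, Lamzouri \cite{Lam} proved that $\E^{\mathbb E}(r;0)=\Omega_-(r^{1/2}\mathcal L(r))$. He conjectures that this is the true maximal order.

\subsection{The counting problem on the Heisenberg groups}
The group $\mathbb H_q$ is $\R^{2q}\times\R$ with the law
\[
(v,w)*(v',w')=(v+v',\,w+w'+2\langle \mathrm Jv,v'\rangle),\qquad
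\mathrm J=\begin{pmatrix}0&I_q\\-I_q&0\end{pmatrix}.
\]
Its dilations are $\delta_x(v,w)=(xv,x^2w)$, and $\mathcal B=\{|v|^4+w^2\leq1\}$ is the unit Cygan--Kor\'anyi ball. We identify $\R^{2q}$ with $\C^q$ so that $\mathrm J$ is multiplication by $i$ and $\Z^{2q}=\Z[i]^q$.

\begin{mydef}
For $x>0$ and $g=(v_0,w_0)\in\mathbb H_q$, put
\[
\E_q(x;g)=\big|\Z^{2q+1}\cap(g*\delta_x\mathcal B)\big|-\mathrm{vol}(\mathcal B)x^{2q+2}.
\]
Let $\kappa_q(g)$ be the supremum of those $\alpha$ for which $\E_q(x;g)\ll x^{2q+2-\alpha}$. Define $\kappa_q^*$ in the same way for $\sup_g|\E_q(x;g)|$.
\end{mydef}

Garg, Nevo and Taylor \cite{GNT} introduced the problem for $g=0$ and obtained $\kappa_q(0)\geq2$. Our starting point is the following result of \cite{Gath}.

\begin{thmm}[Gath]
For $q\geq3$ one has $\E_q(x;0)\ll x^{2q-2/3}$ and
\[
\E_q(x;0)=\Omega\big(x^{2q-1}(\log x)^{1/4}(\log\log x)^{1/8}\big).
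\]
\end{thmm}

Gath also evaluated the mean square, and conjectured that $\kappa_q(0)=3$. He remarked, without proof, that Huxley's method gives $\kappa_q(0)\geq\frac{285}{104}$. He asked whether the factor $(\log\log x)^{1/8}$ can be enlarged, observing that the positivity used in \cite{Sou} is missing here. The limiting distribution of the error term was studied in \cite{Gath2}. Recently Mao and Yang \cite{MY} proved that $\E_q(x;0)\ll x^{2q-1+241/753}$ for $q\geq4$.

These results concern balls centred at the origin, where the count is a sum of the values $r_{2q}(m)$. A general centre brings the symplectic form into play, and this reduction is no longer available.

\subsection{Statement of results}
The first theorem places the uniform problem on $\mathbb H_q$ between the two forms of the circle problem.

\begin{thm}
Let $q\geq3$.

\noindent(1) We have
\[
2\varkappa^*\leq\kappa_q^*\leq2\varkappa.
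\]
In particular, $\E_q(x;g)\ll x^{2q-1+27/104+\ve}$ uniformly in $g\in\mathbb H_q$.

\noindent(2) Suppose that
\begin{equation}\label{dio}
\mathrm{dist}\big(\zeta v_0,\Z[i]^q\big)\gg|\zeta|^{-8}\qquad\text{for all }0\neq\zeta\in\Z[i].
\end{equation}
Then $\E_q(x;g)\ll_{v_0}x^{2q-1+\ve}$ for every $w_0$.
\end{thm}

\noindent\textbf{Remark.} By the usual covering argument, the $v_0\in\R^{2q}$ violating \eqref{dio} form a set of Hausdorff dimension at most $(2q+2)/9$. By Roth's theorem, \eqref{dio} holds if one real coordinate of $v_0$ is an algebraic irrational.

We do not prove Gath's conjecture at the origin. There the numerical exponent in (1) is the one he announced. What (1) shows is that the conjecture follows from $\varkappa^*=\frac32$, and that its uniform version would solve the Gauss circle problem.

\medskip
For a typical centre we determine the exponent exactly.

\begin{thm}
Let $q\geq3$. For almost every $g\in\mathbb H_q$,
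\[
\E_q(x;g)\ll_g x^{q+1}\log^3x\qquad(x\geq2).
\]
For every $g$ one has $\E_q(x;g)=\Omega(x^{q+1})$. Thus $\kappa_q(g)\leq q+1$ everywhere, with equality almost everywhere.
\end{thm}

Our last result answers Gath's question. It reaches the order conjectured to be maximal for the circle, and it determines the sign.

\begin{thm}
Let $q\geq3$. There is $\beta_q>0$ such that, for all large $X$, some $x\in[X,X^5]$ satisfies
\[
\E_q(x;0)\leq-\beta_q\,x^{2q-1}(\log x)^{1/4}(\log\log x)^{\frac34(2^{1/3}-1)}.
\]
\end{thm}

\noindent\textbf{Remark.} Here $\frac34(2^{1/3}-1)=0.1949\ldots$. We do not obtain positive values of this size.

\subsection{Organization of the paper}
In \S2 we replace the slicing of \cite{Gath} by the classical circle method for theta series. Theorem 1 is proved in \S3. The point there is that all significant terms come from the multiples of a few Gaussian rational approximations to $v_0$, and each such family is a planar circle problem. Theorem 2 is proved in \S4. As in Kendall's work \cite{Ken} we average over the centre, but we do so after taking the supremum over the radius.

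In \S5 we construct a positive combination of dilates of the error term whose coefficients lie in a narrow sector. We then apply the resonator and the Gamma kernel of Lamzouri \cite{Lam}. An earlier adaptation of Soundararajan's method to coefficients of varying sign is due to Lau and Tsang \cite{LT}.

\subsection{Notation}
The integer $q\geq3$ is fixed, and implied constants may depend on $q$ and $\ve$. The letter $A$ denotes an arbitrarily large fixed number. We write $R=x^2$ and $e(t)=e^{2\pi it}$, and we identify $\R^2$ with $\C$. The non-trivial character modulo $4$ is $\chi$, and $\psi=\chi^q$. We put
\[
\mathcal Z=\{z\in\mathbb Q+i\Z:\Re z>0\},\qquad
\mathfrak g(z)=\Big(\frac{\Re z}{|z|}\Big)^{q-1}|z|^{-3/2},
\]
and $d(z)$ is the denominator of $\Re z$. For $(a,d)=1$ and $\xi\in\Z^{2q}$ let
\[
G(a,d;\xi)=d^{-2q}\sum_{v\bmod d}e\Big(\frac{a|v|^2-\langle\xi,v\rangle}d\Big).
\]
The evaluation of quadratic Gauss sums gives $|G(a,d;\xi)|\leq(2/d)^q$. It also gives $G(a,d;0)=0$ for $d\equiv2\ (4)$, and
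\begin{equation}\label{gauss}
G(a,d;\xi)=\frac{\psi(d)}{d^q}\,e\Big(-\frac{\overline{4a}\,|\xi|^2}d\Big)\quad(d\text{ odd}),\qquad
G(a,d;0)=\Big(\frac{2i\chi(a)}d\Big)^q\quad(4\mid d),
\end{equation}
where $\overline{4a}$ is the inverse of $4a$ modulo $d$.

\section{Extracting the main term and an initial expression for $\E_q(x;g)$}

\subsection{Smoothing}
Let $\Pi(v,w)=(|v|^2,w)$. For a bounded, compactly supported function $f$ on $\R^2$ put
\[
\E[f]=\sum_{\mathbf n\in\Z^{2q+1}}f\big(\Pi(g^{-1}*\mathbf n)\big)-\int_{\mathbb H_q}f\circ\Pi .
\]
Then $\E_q(x;g)=\E[1_{D_R}]$.

Fix a smooth, radially non-increasing probability density $\varphi$ supported in $D_1$, with $\hat\varphi\geq0$. A suitable convolution square will do. For $H\geq1$ let
\[
f_{R,H}=1_{D_R}*H^2\varphi(H\,\cdot),\qquad \E^H(R)=\E[f_{R,H}].
\]
Since $f_{R-1/H,H}\leq1_{D_R}\leq f_{R+1/H,H}$, we have
\begin{equation}\label{sandwich}
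|\E_q(x;g)|\leq\max_\pm|\E^H(R\pm1/H)|+O(x^{2q}/H).
\end{equation}
Since $f_{R,H}$ is radially non-increasing, there is a probability measure $m_{R,H}$ on $[R-1,R+1]$ with $f_{R,H}=\int1_{D_r}\,dm_{R,H}(r)$. Hence
\begin{equation}\label{average}
\E^H(R)=\int\E_q(\sqrt r;g)\,dm_{R,H}(r).
\end{equation}

The Fourier transform of $f_{R,H}$ is the entire function
\[
K(\tau,k)=\frac{R\,J_1(2\pi R\rho)}\rho\,\hat\varphi(\rho/H),\qquad\rho^2=\tau^2+k^2.
\]
We take $\Im\tau=1/R$ and $k$ real. Then $|\Im\rho|\leq1/R$, and for $k\in\Z$,
\begin{equation}\label{Kbound}
K(\tau,k)\ll x\,(|\tau|+|k|)^{-3/2}\Big(1+\frac{|\tau|+|k|}H\Big)^{-A}.
\end{equation}
From now until the end of \S3, $t=\beta+i/R$ with $\beta$ real. Thus $R|t|\geq1$. We write $K(z;t)=K(\Re z+t,\Im z)$.

\begin{lem}\label{kernel}
Let $z\in\C$ and $|z|\geq10|t|$. Then
\begin{equation}\label{Kamp}
K(z;t)=R^{1/2}|z|^{-3/2}\sum_\pm e(\pm R|z|)A_\pm(z,t),
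\end{equation}
where $|z|^j\nabla_z^jA_\pm\ll(R|t|)^j(1+|z|/H)^{-A}$ for $j\leq2$. Moreover,
\begin{equation}\label{Kmain}
K(z;t)=\frac{R^{1/2}}{\pi|z|^{3/2}}\Big\{\hat\varphi\Big(\frac{|z|}H\Big)\cos\Big(2\pi R\Big(|z|+t\frac{\Re z}{|z|}\Big)-\frac{3\pi}4\Big)+O\Big(\frac{R|t|^2}{|z|}\Big)\Big\}.
\end{equation}
\end{lem}

\begin{proof}
We have $\rho=|z|+t\,\Re z/|z|+O(|t|^2/|z|)$ and $|z|^j\nabla_z^j(\rho-|z|)\ll|t|$. Also $R\,\Im\rho$ is bounded, and $\hat\varphi$ and its derivatives decay rapidly in horizontal strips. Both claims now follow from Hankel's formula
\[
J_1(s)=(2\pi s)^{-1/2}\sum_\pm e^{\pm i(s-3\pi/4)}h_\pm(s),
\]
in which $h_\pm(s)=1+O(1/|s|)$ are holomorphic for $\Re s\geq1$.
\end{proof}

\subsection{The error term in its initial form}
Poisson summation in $w$ and Fourier inversion give
\begin{equation}\label{fourier}
\sum_{\mathbf n}f_{R,H}\big(\Pi(g^{-1}*\mathbf n)\big)=\sum_{k\in\Z}e(-kw_0)\int_{\Im\tau=1/R}K(\tau,k)\Theta(\tau,k)\,d\tau,
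\end{equation}
where
\[
\Theta(\tau,k)=\sum_{v\in\Z^{2q}}e\big(\tau|v-v_0|^2-2k\langle iv_0,v\rangle\big).
\]
Let $(a,d)=1$ and $\xi\in\Z[i]^q$. Put
\[
\zeta=a+ikd,\qquad z=\zeta/d,\qquad\Delta=|\xi-2\zeta v_0|.
\]
At $\tau=a/d+t$, the phase in $\Theta$ equals $\frac ad(|v|^2+|v_0|^2)-2\langle zv_0,v\rangle+t|v-v_0|^2$. Poisson summation in residue classes modulo $d$ therefore gives
\begin{equation}\label{theta}
\Theta\Big(\frac ad+t,k\Big)=(-2it)^{-q}\sum_\xi G(a,d;\xi)\,e\Big(\frac{\langle\xi,v_0\rangle-a|v_0|^2}d-\frac{\Delta^2}{4d^2t}\Big).
\end{equation}
The last factor has modulus $\exp(-\pi\Delta^2/2y^2)$, where $y=xd|t|$. Define
\begin{multline*}
T(d,\zeta,\xi)=e\Big(-kw_0+\frac{\langle\xi,v_0\rangle-a|v_0|^2}d\Big)G(a,d;\xi)\\
\times\int_{|\beta|\leq1/(2dx)}K(z;t)(-2it)^{-q}\,e\Big(-\frac{\Delta^2}{4d^2t}\Big)d\beta.
\end{multline*}
We call $(d,\zeta,\xi)$ \emph{admissible} if $d\leq x$, $\zeta\neq0$, $d\mid\Im\zeta$ and $(\Re\zeta,d)=1$.

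\begin{prop}\label{initial}
Let $x$ be large and $1\leq H\leq R$. Uniformly in $g$,
\[
\E^H(R)=\sum_{\text{\rm admissible}}T(d,\zeta,\xi)+O(x^{2q-1}),
\]
and
\begin{equation}\label{Tbound}
T(d,\zeta,\xi)\ll x^{2q-1}d^{1/2}|\zeta|^{-3/2}(d+x\Delta)^{1-q}e^{-\Delta^2/8}\Big(1+\frac{|\zeta|}{dH}\Big)^{-A}.
\end{equation}
The sum of $|T|$ over the admissible triples with $\Delta\geq\frac14$ or $\zeta\in\Z$ is $O(x^{2q-1})$.
\end{prop}

\begin{proof}
The arcs $|\Re\tau-a/d|\leq1/(2dx)$ with $d\leq x$ do not overlap. Outside them, Dirichlet's theorem provides $a/d$ with $\frac12\leq y\leq2$, and so $\Theta\ll x^q$ by \eqref{theta}. By \eqref{Kbound}, this part of \eqref{fourier} is
\[
\ll x^{q+1}(H^{1/2}+x^{1/2})\ll x^{q+2}\leq x^{2q-1}.
\]

Next take $\zeta=0$, so that $d=1$. We have $\int_\R K(t,0)(-2it)^{-q}d\beta=\int f_{R,H}\circ\Pi$. Hence the term $\xi=0$ is the main term, up to $O(x^{q+3/2})$. In the sum over $\xi\neq0$ the integrand is $O(x^{q+5/2})$, so these terms also give $O(x^{q+3/2})$. This proves the expansion.

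On the arcs $y\leq2$ and $y\asymp d/x+xd|\beta|$. Moreover
\[
|G(a,d;\xi)|\,|t|^{-q}e^{-\pi\Delta^2/2y^2}\ll x^q(y+\Delta)^{-q}e^{-\Delta^2/8}.
\]
Integrating in $\beta$ and using \eqref{Kbound} gives \eqref{Tbound}. For fixed $d$,
\begin{equation}\label{zetasum}
\sum_{\zeta\neq0,\ d\mid\Im\zeta}|\zeta|^{-3/2}\Big(1+\frac{|\zeta|}{dH}\Big)^{-A}\ll1+(H/d)^{1/2}.
\end{equation}
So the triples with $\Delta\geq\frac14$ contribute $\ll x^q\sum_{d\leq x}(d^{1/2}+H^{1/2})\ll x^{q+2}$. Those with $\zeta\in\Z$ contribute $\ll x^{2q-1}\sum_dd^{3/2-q}$.
\end{proof}

\subsection{A Vorono\"i formula}
Suppose that $4v_0\in\Z[i]^q$. For $z=a/d+ik$ with $(a,d)=1$, and $\zeta=dz$, put
\[
G_g(z)=e\big(-kw_0+a|v_0|^2/d\big)\,G(a,d;2\zeta v_0)
\]
if $2\zeta v_0\in\Z[i]^q$. Otherwise put $G_g(z)=0$.

\begin{prop}\label{voronoi}
If $4v_0\in\Z[i]^q$ and $1\leq H\leq R$, then
\[
\frac{\E^H(R)}{R^{q-1/2}}=-\frac{\pi^{q-1}}{\Gamma(q)}\,\Re\Big\{e^{i\pi/4}\sum_{z\in\mathcal Z}\overline{G_g(z)}\,\mathfrak g(z)\,\hat\varphi\Big(\frac{|z|}H\Big)e(R|z|)\Big\}+O(1).
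\]
\end{prop}

\begin{proof}
Here $\Delta<\frac14$ forces $\Delta=0$. We insert \eqref{Kmain} into these terms of Proposition \ref{initial}. The error in \eqref{Kmain} contributes
\[
\ll R^{q-3/2}\log x\sum_{d\leq x}d^{5/2-q}\ll x^{2q-1}.
\]
By \eqref{zetasum}, extending the integrals to $\beta\in\R$ costs $O(x^{q+2})$. The extended integrals are evaluated by
\[
\int_\R(-2it)^{-q}e(-mt)\,d\beta=\frac{\pi^q}{\Gamma(q)}\max(m,0)^{q-1}\qquad(m\in\R).
\]
By \eqref{zetasum} again, the terms with $d>x$ may be added at a cost of $O(x^{2q-1})$. Finally we pair $z$ with $-z$, using $G_g(-z)=\overline{G_g(z)}$.
\end{proof}

\section{Transference and proof of Theorem 1}

\subsection{Estimating the exponential sums}
Until the end of \S3.2, $\sigma\geq\frac12$ is a number such that $\sup_y|\E^{\mathbb E}(r;y)|\ll r^\sigma$ for $r\geq1$.

\begin{lem}\label{planar}
Let $s\geq2$ and $Z,B\geq1$. Let $b$ be smooth and supported in $\frac12\leq|u|\leq2$, with $\nabla^jb\ll B^j$ for $j\leq2$. Then, uniformly in $y\in\R^2$,
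\[
\sum_{n\in\Z^2}b(n/Z)\,e\big(\pm s|n|+\langle y,n\rangle\big)\ll BZ^{3/2}s^{\sigma-1/2}.
\]
\end{lem}

\begin{proof}
Cauchy--Schwarz with the weight $1+|\eta|^2/B^2$, followed by Plancherel, gives $\|\hat b\|_1\ll B$. By Fourier inversion it is therefore enough to treat one fixed bump $b_0$. We take it equal to $1$ on $\frac12\leq|u|\leq2$ and supported in $\frac14\leq|u|\leq4$.

The function $y\mapsto\E^{\mathbb E}(r;y)$ has Fourier coefficients $rJ_1(2\pi r|n|)/|n|$ for $n\neq0$. Apply to it the multiplier $|n/Z|^{3/2}b_0(n/Z)$, whose kernel has bounded $L^1$ norm. The asymptotic formula for $J_1$ then gives
\[
\sum_nb_0(n/Z)\cos\big(2\pi r|n|-\tfrac{3\pi}4\big)e(\langle y,n\rangle)\ll Z^{3/2}r^{\sigma-1/2}\qquad(r\geq1).
\]
Choose a Schwartz function $\phi$ with $\hat\phi=1$ on $\mp[\frac14,4]$ and $\hat\phi=0$ on $\pm[\frac14,4]$. Integrating against $Z\phi(Z(r-s))\,dr$ isolates the required exponential. On $|r-s|>s/2$ the trivial bound $O(Z^2)$ suffices.
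\end{proof}

A \emph{line} is a set $\Z[i]\cdot(\zeta_0,\xi_0)$, where $(\zeta_0,\xi_0)\in\Z[i]^{q+1}$ is primitive and $\zeta_0\neq0$. Its \emph{height} is $|\zeta_0|$. Distinct lines meet only in $0$.

\begin{lem}\label{line}
Let $1\leq H\leq R$. The sum of $T(d,\zeta,\xi)$ over all admissible triples with $(\zeta,\xi)$ on a given line is
\[
\ll x^{2q-2+2\sigma}|\zeta_0|^{\sigma-2}\log^2x,
\]
uniformly in $g$ and in the line.
\end{lem}

\begin{proof}
Write $(\zeta,\xi)=n(\zeta_0,\xi_0)$ and $\Delta_0=|\xi_0-2\zeta_0v_0|$. Fix $d$ and $t$. The first phase in the definition of $T$ is $\R$-linear in $n$.

Let $c(n)=G(\Re(n\zeta_0),d;n\xi_0)$ if $n\zeta_0$ is congruent modulo $d$ to a rational integer coprime to $d$, and $c(n)=0$ otherwise. This is a function on $\Z[i]/d$. Unless it vanishes identically, $\zeta_0$ is invertible modulo $d$, so $c$ is supported on at most $d$ classes. By Cauchy--Schwarz and Parseval, $c$ is a combination of additive characters whose coefficients have $\ell^1$ norm at most
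\[
\Big(\sum_{n\bmod d}|c(n)|^2\Big)^{1/2}\ll d^{1/2-q}.
\]

The last factor in the integrand is $e^{-\lambda|n|^2}$, where $\lambda=\pi i\Delta_0^2/(2d^2t)$. We have $|\lambda|=R|t|\,\Re\lambda$. Hence $|n|^j\nabla^je^{-\lambda|n|^2}\ll(R|t|)^j$.

Since $|t|\leq2/(dx)$, formula \eqref{Kamp} applies to $z=n\zeta_0/d$ whenever $|n|\geq\frac12$. Split the sum smoothly into dyadic pieces $|n|\asymp Z$. Apply Lemma \ref{planar} with $s=R|\zeta_0|/d$ and $B=R|t|$. Apart from the factor $(-2it)^{-q}$, each piece is
\[
\ll d^{1/2-q}R^{1/2}\Big(\frac d{|\zeta_0|}\Big)^{3/2}R|t|\Big(\frac{R|\zeta_0|}d\Big)^{\sigma-1/2}\Big(1+\frac Z{dH}\Big)^{-A}.
\]
Summing over $Z$ costs $\log x$, and $\int_\R R|t|^{1-q}d\beta\ll R^{q-1}$. The total is
\[
\ll R^{q-1+\sigma}|\zeta_0|^{\sigma-2}\log x\sum_{d\leq x}d^{5/2-\sigma-q}.
\]
The last sum is $O(\log x)$, because $q\geq3$ and $\sigma\geq\frac12$.
\end{proof}

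\begin{lem}\label{count}
For $Z\geq1$ and $0<y\leq4$ let
\[
\mathcal S(Z,y)=\{(\zeta,\xi)\in\Z[i]^{q+1}:0<|\zeta|\leq Z,\ |\xi-2\zeta v_0|\leq y\}.
\]
Either $\mathcal S(Z,y)$ lies on a line, or $|\mathcal S(Z,y)|\ll Z^2y^2$.
\end{lem}

\begin{proof}
Suppose that it does not lie on a line. Then two of its points satisfy $\xi_j/\zeta\neq\xi_j'/\zeta'$ for some coordinate $j$. Consider the convex body
\[
\{(\zeta,\xi_j)\in\C^2:|\zeta|\leq Z,\ |\xi_j-2\zeta v_{0,j}|\leq y\}.
\]
It has volume $\pi^2Z^2y^2$, is invariant under multiplication by $i$, and so contains four $\R$-independent lattice points. The convex hull of its $N$ lattice points can be triangulated into at least $N-4$ lattice simplices, each of volume at least $1/24$. As $N\geq5$, this gives $N\ll Z^2y^2$. Each $\zeta$ occurs with $O(1)$ vectors $\xi$.
\end{proof}

\subsection{The upper bounds}
\begin{proof}[Proof that $\kappa_q^*\geq2\varkappa^*$]
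By \eqref{sandwich} it suffices to bound $\E^H(R)$ for $H\asymp x$. In Proposition \ref{initial}, the triples with $\Delta\geq\frac14$, with $\zeta\in\Z$, or with $|\zeta|>x^3$ contribute $O(x^{2q-1})$ in absolute value. Split the others into $O(\log^2x)$ dyadic blocks
\[
Z/2<|\zeta|\leq Z,\qquad Y/2<d+x\Delta\leq Y,
\]
where $1\leq Z\leq2x^3$ and $1\leq Y\leq4x$. Since $d$ divides $\Im\zeta\neq0$, each $\zeta$ occurs with $O(x^\ve)$ values of $d$. By \eqref{Tbound},
\begin{equation}\label{block}
\sum_{\text{block}}|T|\ll x^{2q-1+\ve}(YZ)^{-3/2}\,|\mathcal S(Z,Y/x)|.
\end{equation}
If $\mathcal S(Z,Y/x)$ does not lie on a line, Lemma \ref{count} bounds this by
\[
x^{2q-3+\ve}(YZ)^{1/2}\ll x^{2q-1+\ve}.
\]
Each remaining non-empty block determines a line. To each of these $O(\log^2x)$ lines we apply Lemma \ref{line}, taking all the admissible triples on it. The triples on none of them have just been bounded in absolute value. Hence $\E^H(R)\ll x^{2q-2+2\sigma+\ve}$, that is, $\kappa_q^*\geq2(2-\sigma)$. The numerical exponent in Theorem 1 now comes from \eqref{huxley}.
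\end{proof}

\begin{proof}[Proof of Theorem 1\,(2)]
By \eqref{huxley} we may take $\sigma=7/11$. Lemma \ref{line} then bounds the contribution of a line of height at least $x^{1/5}$ by $x^{2q-1+\ve}$.

Suppose that $\mathcal S(Z,Y/x)$ lies on a line of smaller height. By \eqref{dio} we have $\Delta_0\gg|\zeta_0|^{-8}$, and so
\[
|\mathcal S(Z,Y/x)|\ll\min\Big(\frac Z{|\zeta_0|},\frac Y{x\Delta_0}\Big)^2\leq\Big(\frac Z{|\zeta_0|}\Big)^{3/2}\Big(\frac Y{x\Delta_0}\Big)^{1/2}\ll Z^{3/2}Y^{1/2}.
\]
For such a block \eqref{block} is already $O(x^{2q-1+\ve})$. So in the preceding proof only the lines of height at least $x^{1/5}$ need to be extracted.
\end{proof}

\subsection{The converse}
\begin{proof}[Proof that $\kappa_q^*\leq2\varkappa$]
Suppose that $\E_q(x;g)\ll x^{2q-2+2\sigma}$ uniformly in $g$. By Gath's $\Omega$-theorem, $\sigma\geq\frac12$.

Take $v_0=\frac14(1,2+i,1+i,0,\dots,0)$, so that $|v_0|^2=\frac12$. Then $2\zeta v_0\in\Z[i]^q$ exactly when $\zeta=2n$ with $n\in\Z[i]$. This forces $d$ to be odd. We have $|2\zeta v_0|^2=8|n|^2\equiv8(\Re n)^2\pmod d$. Thus the phase in \eqref{gauss} is $e(-\Re n/d)$, and it cancels $e(a|v_0|^2/d)$.

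It follows that $G_g$ vanishes on $\mathcal Z\setminus2\mathcal Z$, and that for $z\in\mathcal Z$,
\[
\overline{G_g(2z)}=\gamma(z)\,e(2w_0\Im z),\qquad\gamma(z)=\psi(d(z))\,d(z)^{-q}.
\]
Put $s=2R$ and $y=2w_0$. By \eqref{average}, Proposition \ref{voronoi} and the symmetry $z\mapsto\bar z$,
\begin{equation}\label{conv1}
\sum_{z\in\mathcal Z}\gamma(z)\mathfrak g(z)\hat\varphi\Big(\frac{2|z|}H\Big)\cos\big(2\pi s|z|+\tfrac\pi4\big)e(y\Im z)\ll s^{\sigma-1/2}
\end{equation}
for all $y\in\R$ and $1\leq H\leq s/2$.

Fix $C\geq1$ with $\hat\varphi>0$ on $[0,4/C]$. Let $b$ range over a $C^\infty$-bounded family of functions supported in $\{\frac12\leq|u|\leq2,\ \Re u\geq\frac12|u|\}$. We can write
\[
b(u)=\mathfrak g(u)\,\hat\varphi(2|u|/C)\,b_1(|u|,\Im u),\qquad b_1\in C_c^\infty((0,\infty)\times\R).
\]
Apply \eqref{conv1} at $(s+\alpha/Z,\,y+\alpha'/Z)$ with $H=CZ$, and integrate against $\hat b_1(\alpha,\alpha')$. For $|\alpha|>sZ/2$ use the trivial bound $O(Z^{1/2})$. The negative frequencies disappear, and we obtain
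\begin{equation}\label{conv2}
U(s,Z,y):=\sum_{z\in\mathcal Z}\gamma(z)b(z/Z)e(s|z|+y\Im z)\ll Z^{3/2}s^{\sigma-1/2}\qquad\Big(1\leq Z\leq\frac s{4C}\Big).
\end{equation}

We now remove the denominators. We have $L(q,\psi)\gamma(z)=\sum_{m\Re z\in\Z}\psi(m)m^{-q}$, so M\"obius inversion gives
\[
\sum_{n\in\Z[i]}b(n/Z)e(s|n|)=L(q,\psi)\sum_{m\geq1}\frac{\mu(m)\psi(m)}{m^q}\cdot\frac1m\sum_{j\bmod m}U\Big(\frac sm,mZ,\frac jm\Big).
\]
Let $1\leq Z\leq s^{1/2}$. For $m\leq s^{1/4}/(2\sqrt C)$ we use \eqref{conv2}. For larger $m$, the average over $j$ imposes $m\mid\Im z$ and is trivially $O(mZ^2)$. These $m$ contribute $O(Z^2s^{-1/4})=O(Z^{3/2})$. So the left-hand side is $O(Z^{3/2}s^{\sigma-1/2})$.

Multiplication by $i$ and a partition of unity remove the restriction $\Re u\geq\frac12|u|$. Finally take $H=s^{1/2-\ve}$. Poisson summation and a dyadic decomposition give
\[
\E^{\mathbb E}(s;0)\ll\frac sH+\max_\pm\Big|\sum_{n\neq0}\hat f_{s\pm1/H,H}(n)\Big|\ll s^{\sigma+\ve}.
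\]
This completes the proof of Theorem 1.
\end{proof}

\section{Mean square estimates and proof of Theorem 2}

\subsection{The vertical average}
Put $F(v)=2\max(1-|v|^4,0)^{1/2}$ for $v\in\R^{2q}$. This is a Bochner--Riesz kernel of order $\frac12$, multiplied by a smooth positive radial function. Its radial Fourier transform therefore has the standard expansion
\begin{equation}\label{BR}
\hat F(s)=s^{-q-1}\sum_\pm e(\pm s)a_\pm(s)\qquad(s\geq1).
\end{equation}
Here $a_\pm^{(j)}(s)\ll_js^{-j}$, and the limits $a_\pm(\infty)$ are non-zero. Write
\[
r(n;v_0)=\sum_{\xi\in\Z^{2q},\ |\xi|^2=n}e(\langle\xi,v_0\rangle).
\]
Let $f=\int1_{D_r}\,dm(r)$ be smooth and compactly supported. Apply Poisson summation in $w$ to $\E[f]$. The frequency $k=0$, less the volume term, contributes
\begin{equation}\label{zero}
\E_0[f]=\sum_{n\geq1}r(n;v_0)\int r^{q+1}\hat F(\sqrt{rn})\,dm(r),
\end{equation}
by Poisson summation in $v$. We denote the contribution of $k\neq0$ by $\E_1[f]$.

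\subsection{A maximal estimate}
\begin{prop}\label{maximal}
Let $Q\subset\mathbb H_q$ be a unit cube with sides parallel to the axes, and let $X$ be large. Then
\[
\int_Q\ \sup_{X\leq x\leq2X}|\E_q(x;g)|\,dg\ll X^{q+1}\log^{3/2}X.
\]
\end{prop}

\begin{proof}
Take $H=X^q$. By \eqref{sandwich} it suffices to bound the supremum of $|\E^H(R)|$ over $X^2/2\leq R\leq5X^2$.

The integral in \eqref{zero} is the Fourier transform of $v\mapsto\int f_{R,H}(|v|^2,w)\,dw$. By partial integration it is $O(X^{2q+2}(XH/\sqrt n)^A)$. So \eqref{BR} gives
\[
\sup_R|\E_0[f_{R,H}]|\ll1+X^{q+1}\sum_{n\leq X^{2q+4}}n^{-(q+1)/2}|r(n;v_0)|.
\]
The mean square of $r(n;v_0)$ is $r_{2q}(n)\ll n^{q-1}$. Hence the right-hand side has mean $O(X^{q+1}\log X)$.

For $\E_1$, fix $\omega\in C_c^\infty(\R)$ equal to $1$ on $[0,6]$. For real $\alpha$ put
\[
\Theta_\omega(\alpha,k)=\sum_v\omega\Big(\frac{|v-v_0|^2}{X^2}\Big)e\big(\alpha|v-v_0|^2-2k\langle iv_0,v\rangle\big).
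\]
Apart from the common factor $e(\alpha|v_0|^2)$, the term indexed by $v$ oscillates in $v_0$ with frequency $-2(\alpha-ik)v$. Its amplitude has bounded derivatives. Let $k\neq0$, and integrate $|\Theta_\omega|^2$ against a smooth majorant of the cube. By partial integration, the pair $(v,v')$ contributes $O((1+|v-v'|)^{-A})$. Thus $\Theta_\omega$ has mean square $O(X^{2q})$, uniformly in $\alpha$ and $k\neq0$.

On real arguments $K$ depends only on $\rho=\sqrt{\alpha^2+k^2}$. Therefore
\[
\E_1[f_{R,H}]=\sum_{k\neq0}e(-kw_0)\int_\R K(\alpha,k)\Theta_\omega(\alpha,k)\,d\alpha=\int_1^\infty K(\rho,0)\Phi(\rho)\,d\rho,
\]
where
\[
\Phi(\rho)=\sum_{0<|k|<\rho}\frac{\rho\,e(-kw_0)}{\sqrt{\rho^2-k^2}}\sum_\pm\Theta_\omega\big(\pm\sqrt{\rho^2-k^2},k\big).
\]
The function $\Phi$ does not depend on $R$. Let $\{\rho\}$ denote the fractional part. By orthogonality in $w_0$,
\[
\int_Q|\Phi(\rho)|^2dg\ll X^{2q}\sum_{0<k<\rho}\frac{\rho^2}{\rho^2-k^2}\ll X^{2q}\rho\big(\log2\rho+\{\rho\}^{-1}\big).
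\]
Since $\sup_R|K(\rho,0)|\ll X\rho^{-3/2}(1+\rho/H)^{-1}$, we conclude that
\[
\int_Q\sup_R|\E_1[f_{R,H}]|\,dg\ll X^{q+1}\int_1^\infty\frac{(\log2\rho)^{1/2}+\{\rho\}^{-1/2}}{\rho\,(1+\rho/H)}\,d\rho\ll X^{q+1}\log^{3/2}X.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem 2}
Take $X=2^j$. By Proposition \ref{maximal}, the set of $g\in Q$ for which the supremum exceeds $X^{q+1}\log^3X$ has measure $O(j^{-3/2})$. The Borel--Cantelli lemma gives the upper bound.

Now let $g$ be arbitrary. For $s>0$,
\[
\sum_ve^{-\pi s|v-v_0|^2}=s^{-q}\sum_{n\geq0}r(n;v_0)e^{-\pi n/s}.
\]
As $s\to\infty$, the left-hand side tends to $1$ or decays exponentially. It is therefore not identically $s^{-q}$, and so $r(n_0;v_0)\neq0$ for some $n_0\geq1$.

Take $W\in C_c^\infty((1,2))$ of integral $1$, and put
\[
I(X)=\int\frac{\E_q(x;g)}{x^{q+1}}\,e(-\sqrt{n_0}\,x)\,W\Big(\frac xX\Big)\frac{dx}X.
\]
Then $I(X)=\E[f]$, where $f$ is the corresponding combination of the functions $1_{D_{x^2}}$. This $f$ is smooth, is supported in $D_{4X^2}$, and satisfies $\nabla^jf\ll_jX^{-j}$. Hence $\E_1[f]\ll X^{-A}$.

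By \eqref{BR} and partial integration, the integral in \eqref{zero} is $O((X|\sqrt n-\sqrt{n_0}|)^{-A})$ for $n\neq n_0$. The term $n=n_0$ gives
\[
\lim_{X\to\infty}I(X)=a_+(\infty)\,n_0^{-(q+1)/2}\,r(n_0;v_0)\neq0.
\]
Thus $\E_q(x;g)=\Omega(x^{q+1})$.\qed

\section{Lower bound estimates and proof of Theorem 3}
In this section $g=0$, so that $G_0(a/d+ik)=G(a,d;0)$.

\subsection{Positivity on classes of frequencies}
Let $\G$ be the multiplicative group generated by $\sqrt2$ and the odd primes. For $\gamma=\prod p^{e_p}\in\G$, where $e_2\in\frac12\Z$, put $h(\gamma)=\prod p^{|e_p|}$. Then $h$ is submultiplicative, $h(1/\gamma)=h(\gamma)$, and $\sum h(\gamma)^{-s}<\infty$ for $s>1$.

The letter $\ell$ will run over the odd squarefree integers with $r_2(\ell)>0$. For $z\in\mathcal Z$, the number $|z|$ is uniquely of the form $\gamma\sqrt\ell$. Put
\[
b_\ell=r_2(\ell)\ell^{-3/4},\qquad
c(\gamma,\ell)=\sum_{z\in\mathcal Z,\ |z|=\gamma\sqrt\ell}\overline{G_0(z)}\,\mathfrak g(z),\qquad
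C_\ell=\sum_{\gamma\in\G}c(\gamma,\ell).
\]
An individual coefficient $c(\gamma,\ell)$ may be negative or purely imaginary. The sums $C_\ell$ behave better.

\begin{lem}\label{class}
We have $c(\gamma,\ell)\ll b_\ell\,h(\gamma)^{-5/4}$ and $\Re C_\ell-|\Im C_\ell|\gg b_\ell$.
\end{lem}

\begin{proof}
Let $z=\zeta/d$ with $d=d(z)$. Then $|\zeta|^2=2^j\ell m^2$ with $j\in\{0,1\}$, and this number is coprime to $d$. So $\gamma=2^{j/2}m/d$ determines $j$, $m$ and $d$, and $h(\gamma)=2^{j/2}md$. Since
\begin{equation}\label{r2}
r_2(2^j\ell m^2)\ll r_2(\ell)m^\ve,
\end{equation}
the terms of $c(\gamma,\ell)$ have absolute sum $\ll b_\ell m^{\ve-3/2}d^{3/2-q}$. This proves the first claim, and allows us to rearrange $C_\ell$.

Write $z=(m/d)u$, where $u=a+ib$, $a>0$ and $(a,b)=(m,d)=1$. Then $z\in\mathcal Z$ exactly when $d\mid b$, and in that case $d(z)=d$. By \eqref{gauss},
\[
C_\ell=\sum_{|u|\in\G\sqrt\ell}\mathfrak g(u)\big\{S^+(b)+(-i\chi(a))^qS^-(b)\big\},
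\]
where
\[
S^+(b)=\sum_{\substack{d\mid b\\ d\text{ odd}}}\frac{\psi(d)}{d^{q-3/2}}\sum_{(m,d)=1}\frac1{m^{3/2}},\qquad
S^-(b)=\sum_{\substack{d\mid b\\4\mid d}}\frac{2^q}{d^{q-3/2}}\sum_{(m,d)=1}\frac{\psi(m)}{m^{3/2}}.
\]
Both sums are Euler products. Let $p^n\,\|\,b$, with $n=\infty$ if $b=0$. Put $r=p^{-3/2}$ and $s=p^{3/2-q}\leq r$. For odd $p$ the local factors are
\[
S_p^+=\frac1{1-r}+\sum_{j=1}^n(\psi(p)s)^j,\qquad S_p^-=\frac1{1-\psi(p)r}+\sum_{j=1}^ns^j.
\]
They are equal if $\psi(p)=1$. If $\psi(p)=-1$, then
\[
S_p^+-S_p^-\geq2\sum_{j\text{ odd}}(r^j-s^j)\geq0.
\]
For $p=2$ we have $S_2^+=1/(1-r)$ and $0\leq S_2^-\leq2^{3-q}/(1-s)\leq S_2^+$. Moreover $S_p^+\geq1$ for every $p$.

Hence $S^+\geq S^-\geq0$ always, and $S^+-S^-=S^+\geq1$ when $b$ is odd. Every $u$ with $|u|^2=2\ell$ has coprime odd coordinates, and at least a quarter of them satisfy $a\geq|b|$. Keeping only these gives the second claim.
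\end{proof}

\subsection{The key lemma: averaging over dilations}
To pass from $C_\ell$ to individual coefficients we need a summable weight on $\G$ which is almost invariant at every point.

\begin{lem}\label{weight}
For every $\epsilon_0>0$ there are $\eta>0$ and $P:\G\to(0,\infty)$ such that $\sum_\varrho P(\varrho)h(\varrho)^\eta<\infty$ and
\[
\sum_{\gamma\in\G}h(\gamma)^{-5/4}\,|P(\lambda/\gamma)-P(\lambda)|\leq\epsilon_0P(\lambda)\qquad\text{for all }\lambda\in\G.
\]
\end{lem}

\begin{proof}
Let $B=c_1h^{-9/8}$, with $c_1>0$ so small that $\sum Bh^{1/16}\leq\frac12$. Let $P_1=\sum_{n\geq0}B^{*n}$, where $*$ is convolution on $\G$. Then $P_1>0$, $\sum P_1h^{1/16}\leq2$ and $B*P_1\leq P_1$.

Let $y\geq2$ and $0<\eta\leq\frac1{16}$. Put $P_0=h^{-2\eta}$ on the subgroup generated by $\sqrt2$ and the primes up to $y$, and $P_0=0$ elsewhere. The function $P=P_0*P_1$ has the required summability.

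Since $B*P\leq P$, the terms with $h(\gamma)>y$ contribute at most $2c_1^{-1}y^{-1/8}P(\lambda)$. If $h(\gamma)\leq y$, then $y^{-2\eta}\leq P(\lambda/\gamma)/P(\lambda)\leq y^{2\eta}$, because $P_0$ has this property on its support. It remains to choose $y$ large and then $\eta$ small.
\end{proof}

Fix $P$ and $\eta$ for a sufficiently small $\epsilon_0=\epsilon_0(q)$. Let $L$ be large. For $h(\varrho)\leq L$ and real $t$, put
\[
\Psi_\varrho(t)=\sum_{\ell\leq L^{12}}\sum_{\gamma\in\G}c(\gamma,\ell)\,\hat\varphi\Big(\frac{\gamma\varrho\sqrt\ell}{L^2}\Big)e(\gamma\varrho\sqrt\ell\,t).
\]
This is the sum in Proposition \ref{voronoi} with $R=\varrho t$ and $H=L^2/\varrho\in[L,L^3]$, truncated at $\ell\leq L^{12}$. An omitted $z$ has $d(z)>L^2$ or $|z|>L^4$. By \eqref{zetasum} and the decay of $\hat\varphi$, these terms contribute $O(1)$. Thus for $t\geq L^4$,
\begin{equation}\label{link}
\frac{\E^{L^2/\varrho}(\varrho t)}{(\varrho t)^{q-1/2}}=-\frac{\pi^{q-1}}{\Gamma(q)}\,\Re\big\{e^{i\pi/4}\Psi_\varrho(t)\big\}+O(1).
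\end{equation}

Let $\Psi=\sum_{h(\varrho)\leq L}P(\varrho)\Psi_\varrho$. Collecting the terms with $\gamma\varrho=\lambda$ gives $\Psi=\sum_{\lambda\in\G}\Xi_\lambda$, where
\[
\Xi_\lambda(t)=\sum_{\ell\leq L^{12}}a(\lambda,\ell)\,\hat\varphi\Big(\frac{\lambda\sqrt\ell}{L^2}\Big)e(\lambda\sqrt\ell\,t),\qquad
a(\lambda,\ell)=\sum_{\gamma:\,h(\lambda/\gamma)\leq L}P(\lambda/\gamma)c(\gamma,\ell).
\]
Lemmas \ref{class} and \ref{weight} give $a(\lambda,\ell)\ll P(\lambda)b_\ell$ for all $\lambda$.

Suppose that $h(\lambda)\leq\sqrt L$. Then every $\gamma$ missing from the sum has $h(\gamma)>\sqrt L$. So for large $L$,
\[
a(\lambda,\ell)=P(\lambda)\big\{C_\ell+O(\epsilon_0b_\ell)\big\}.
\]
By Lemma \ref{class} and the choice of $\epsilon_0$, there is $\theta=\theta(q)\in(0,\frac14)$ such that
\begin{equation}\label{sector}
|\arg a(\lambda,\ell)|\leq\frac\pi4-\pi\theta,\qquad|a(\lambda,\ell)|\gg P(\lambda)b_\ell\qquad\big(h(\lambda)\leq\sqrt L\big).
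\end{equation}

\subsection{Proof of Theorem 3}
Let $T$ be large, and put $L=T^{\min(\eta,\theta)/30}$ and $M=\lfloor\frac\eta4\log L\rfloor$.

By \cite[Proposition 3.3]{Lam}, the $M$ largest values of $r_2(n)n^{-3/4}$ have sum
\[
\asymp M^{1/4}(\log M)^{\frac34(2^{1/3}-1)}.
\]
Comparison with the first $M$ squares shows that these values occur at $n\ll M^3$. Write each such $n$ as $2^j\ell m^2$, and let $\mathcal M$ be the set of the resulting $\ell$. Then $|\mathcal M|\leq M$, and \eqref{r2} gives
\[
\Sigma:=\sum_{\ell\in\mathcal M}b_\ell\gg\mathcal L(T).
\]

Following \cite{Lam}, define a probability measure on $(0,\infty)$ and a resonator by
\[
d\nu(t)=\frac{(t/T)^\theta e^{-t/T}}{\Gamma(\theta)}\frac{dt}t,\qquad
\mathcal R(t)=\prod_{\ell\in\mathcal M}\sum_{n\in\Z}2^{-|n|}e(n\sqrt\ell\,t)=\sum_{\mathbf n\in\Z^{\mathcal M}}2^{-|\mathbf n|_1}e(s_{\mathbf n}t),
\]
where $s_{\mathbf n}=\sum n_\ell\sqrt\ell$. Then $0<\mathcal R\leq3^M$. Also
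\[
V(s):=\int e(st)\,d\nu(t)=(1-2\pi isT)^{-\theta},\qquad|\arg V(s)|\leq\frac{\pi\theta}2.
\]
Put $I=\sum_{\mathbf n}2^{-|\mathbf n|_1}|V(s_{\mathbf n})|$. Then $I\geq1$ and $\int\mathcal R\,d\nu\leq I$.

\medskip
\noindent\textit{The main terms.} Expand $\sum_{h(\lambda)\leq\sqrt L}\int e^{i\pi/4}\Xi_\lambda\mathcal R\,d\nu$. By \eqref{sector} and $\hat\varphi\geq0$, every non-zero term has argument in $[0,\frac\pi2(1-\theta)]$. Its real part is therefore comparable to its modulus. We keep only $\lambda=1$ and $\ell\in\mathcal M$. Shifting $n_\ell$ by one changes $2^{-|\mathbf n|_1}$ by a factor of at most $2$. Hence
\begin{equation}\label{mainres}
\Re\sum_{h(\lambda)\leq\sqrt L}\int e^{i\pi/4}\Xi_\lambda\mathcal R\,d\nu\gg\sum_{\ell\in\mathcal M}b_\ell\sum_{\mathbf n}2^{-|\mathbf n|_1}\big|V(\sqrt\ell+s_{\mathbf n})\big|\geq\tfrac12\Sigma I.
\end{equation}

\noindent\textit{The remainder terms.} We have $\sum_{\ell\leq L^{12}}b_\ell\ll L^3$ and $\sum b_\ell^2\ll1$. In particular $\Xi_\lambda\ll P(\lambda)L^3$ and $\Psi\ll L^3$.

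If $h(\lambda)\leq T^{1/4}$, the frequencies of $\Xi_\lambda$ are separated by $\gg T^{-1/4}L^{-6}\geq T^{-1/2}$. For these $\lambda$,
\[
\int|\Xi_\lambda|^2d\nu\ll P(\lambda)^2\big(1+L^6T^{-\theta/2}\big)\ll P(\lambda)^2.
\]
Using $\sum Ph^\eta<\infty$, we get
\[
\sum_{h(\lambda)>\sqrt L}\int|\Xi_\lambda|\,\mathcal R\,d\nu\ll3^M\big(L^{-\eta/2}+L^3T^{-\eta/4}\big)\ll1.
\]
The complement of $[\sqrt T,T^2]$ has $\nu$-measure $O(T^{-\theta/2})$. It therefore contributes $O(3^ML^3T^{-\theta/2})=O(1)$ to $\int|\Psi|\mathcal R\,d\nu$.

\medskip
\noindent\textit{Conclusion.} Together with \eqref{mainres}, these estimates give
\[
\int_{\sqrt T}^{T^2}\Re\big\{e^{i\pi/4}\Psi(t)\big\}\mathcal R(t)\,d\nu(t)\gg\Sigma I.
\]
So $\Re\{e^{i\pi/4}\Psi(t)\}\gg\Sigma$ for some $t\in[\sqrt T,T^2]$. As $P$ is positive and summable, the same lower bound holds for some $\Psi_\varrho(t)$ with $h(\varrho)\leq L$.

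By \eqref{link} and \eqref{average}, there is an $x$ with $|x^2-\varrho t|\leq1$ such that
\[
-\E_q(x;0)\gg x^{2q-1}\mathcal L(T).
\]
This $x$ lies in $[T^{0.24},T^{1.01}]$. Taking $X=T^{0.24}$ proves the theorem.\qed

\begin{thebibliography}{99}
\bibitem{CGZZ} X. Cen, X. Gao, C. Zhang and J. Zhang, \emph{A new bound for the Gauss circle problem}, arXiv:2610.21730.
\bibitem{GNT} R. Garg, A. Nevo and K. Taylor, \emph{The lattice point counting problem on the Heisenberg groups}, Ann. Inst. Fourier \textbf{65} (2015), 2199--2233.
\bibitem{Gath} Y. A. Gath, \emph{On an analogue of the Gauss circle problem for the Heisenberg groups}, Ann. Sc. Norm. Super. Pisa Cl. Sci. (2022); arXiv:1912.06263.
\bibitem{Gath2} Y. A. Gath, \emph{On the distribution of the number of lattice points in norm balls on the Heisenberg groups}, arXiv:2010.01096.
\bibitem{Hux} M. N. Huxley, \emph{Exponential sums and lattice points III}, Proc. London Math. Soc. (3) \textbf{87} (2003), 591--609.
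\bibitem{Ken} D. G. Kendall, \emph{On the number of lattice points inside a random oval}, Quart. J. Math. \textbf{19} (1948), 1--26.
\bibitem{Lam} Y. Lamzouri, \emph{Sharp omega results for the divisor and circle problems}, arXiv:2605.21476.
\bibitem{LT} Y.-K. Lau and K.-M. Tsang, \emph{Omega result for the mean square of the Riemann zeta function}, Manuscripta Math. \textbf{117} (2005), 373--381.
\bibitem{LY} X. Li and X. Yang, \emph{An improvement on Gauss's circle problem and Dirichlet's divisor problem}, arXiv:2308.14859.
\bibitem{MY} S.-C. Mao and S. Yang, \emph{Lattice point counting in Cygan--Kor\'anyi balls on Heisenberg groups}, arXiv:2607.10971.
\bibitem{Sou} K. Soundararajan, \emph{Omega results for the divisor and circle problems}, Int. Math. Res. Not. (2003), no.~36, 1987--1998.
\end{thebibliography}
\end{document}
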